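\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\ba{\mathbf a}
\def\calA{\mathcal A}
\def\calB{\mathcal B}
\def\calE{\mathcal E}
\def\calF{\mathcal F}
\def\calM{\mathcal M}
\def\calR{\mathcal R}
\def\calS{\mathcal S}
\def\calZ{\mathcal Z}
\def\Tr{\operatorname{Tr}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[A short proof of the analyticity of the planar limit]{A short proof of the
analyticity of the planar limit of a matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Popescu proved that the planar limit of the matrix model with
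potential $x^2/2-\sum_{n\ge1}a_nx^n/n$ is analytic in the infinitely many variables
$a_n$, on a domain governed by the constant $12$ ($8$ for even potentials), and that
its Taylor series is the formal planar limit. We give a short proof. Averaging one
geometric series bounds the endpoints of the cut and shows that the classical 1-cut
density is positive, whatever the signs of the $a_n$. The loop equations do the
rest. The proof needs no formula for the planar limit, no enumeration of maps and no
perturbation theory, and it matches the formal and analytic models on the whole
domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The formal planar limit}

A Hermitian matrix model has two planar limits. One is a formal power series, and
the other is the value of a minimization problem. We recall both, writing formal
series in calligraphic letters as in \cite{GP}.

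Let $\calA=\Q[[a_1,a_2,\dots]]$ and $W(x)=\sum_{n\ge1}a_nx^n/n$. Let $\E$ be the
expectation over $N\times N$ Hermitian matrices with density proportional to
$e^{-N\Tr M^2/2}$, applied to each coefficient of a series in the $a_n$. The
\emph{formal planar limit} $\calF_0$ is defined by the genus expansion
\begin{equation}\label{eq.genus}
\calZ=\E\,e^{N\Tr W(M)},\qquad
\calF=\log\calZ=\sum_{g\ge0}N^{2-2g}\calF_g,\qquad \calF_g\in\calA;
\end{equation}
see \cite{BIPZ,Bo}. It counts planar ribbon graphs, but we will not use this fact.
Following \cite{BDG}, let $(\calR,\calS)$ be the unique solution in $\calA^2$ of
\begin{equation}\label{eq.RS}
\begin{aligned}
R&=1+\sum_{n\ge1}a_n\sum_{j\ge1}\binom{n-1}{j-1}\binom{n-j}{j}R^jS^{n-2j},\\
S&=\sum_{n\ge1}a_n\sum_{j\ge0}\binom{n-1}{2j}\binom{2j}{j}R^jS^{n-2j-1}.
\end{aligned}
\end{equation}

\subsection{The analytic planar limit}

Call a lower semicontinuous $V:\R\to\R$ \emph{admissible} if
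$\liminf_{|x|\to\infty}V(x)/(2\log|x|)>1$. The energy
\[
I_V(\nu)=\int V\,d\nu-\iint\log|x-y|\,\nu(dx)\nu(dy)
\]
then has a unique minimizer among probability measures on $\R$, the
\emph{equilibrium measure}. For $V=x^2/2$ it is the semicircle law, with energy
$3/4$. The \emph{analytic planar limit} is $F_{0,V}=\frac34-\min I_V$. The potential
is \emph{1-cut} if the support of its equilibrium measure is an interval. We call
this interval the \emph{cut} and write it as $[S_V-2\sqrt{R_V},S_V+2\sqrt{R_V}]$.

\subsection{Analyticity of the planar limit}

We treat general and even potentials together, with the following constants.
\[
\begin{array}{l|c|c|c}
 & \rho & \alpha_n & L\\ \hline
\text{general case} & 1/\sqrt{12} & \rho^n & 5/\sqrt3\\
\text{even case} & 1/\sqrt{8} & \rho^n\ (n\text{ even}),\quad 0\ (n\text{ odd}) & \sqrt6
\end{array}
\]
In both cases $\rho L<1$. For complex sequences $\ba=(a_n)_{n\ge1}$, define a closed
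polydisc and an open $\ell^1$ ball by
\[
P=\{\ba:|a_n|\le\alpha_n\text{ for all }n\},\qquad
B=\Big\{\ba\in P:\sum_n|a_n|\rho^{-n}<1\Big\}.
\]
For $\ba\in P$, the potential $V_\ba(x)=x^2/2-W(x)$ is holomorphic in $|x|<1/\rho$.

\begin{theorem}\label{thm.1}
The series $\calF_0$, $\calR$ and $\calS$ converge absolutely and uniformly on $P$.
In particular, they define analytic functions on $B$.
\end{theorem}

\begin{theorem}\label{thm.2}
{\rm(a)} Let $\ba\in P$ be real. Among probability measures on $[-L,L]$, the minimum
of $I_{V_\ba}$ is $\frac34-\calF_0(\ba)$, and the minimizer has support
$[\calS(\ba)-2\sqrt{\calR(\ba)},\,\calS(\ba)+2\sqrt{\calR(\ba)}]$.

{\rm(b)} Let $\ba\in B$ be real. Let $V$ be a 1-cut admissible potential that equals
$V_\ba$ on $(-1/\rho,1/\rho)$ and whose cut meets this interval. Then
\[
F_{0,V}=\calF_0(\ba),\qquad R_V=\calR(\ba),\qquad S_V=\calS(\ba).
\]

{\rm(c)} No other triple of analytic functions on $B$ has property {\rm(b)}.
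\end{theorem}

Thus $F_0$, $R$ and $S$ have unique analytic extensions to $B$, with Taylor series
$\calF_0$, $\calR$ and $\calS$. This is the main result of Garoufalidis and Popescu
\cite[Theorems 1.1 and 1.2]{GP}, where $B$ is denoted by $B_{1/\sqrt{12}}$ or
$B^{ev}_{1/\sqrt8}$. It contains their form of a conjecture of 't~Hooft \cite{tH}:
if $|a_n|\le A^n$, then substituting $t^{n/2}a_n$ for $a_n$ in $\calF_0$ gives a
series that converges for $|t|\le\rho^2/A^2$. We also recover the fact that $\rho$
cannot be increased in $P$.

\begin{remark}\label{rem.statement}
Our statement differs from the printed one in two ways, and both are forced.
First, the norm in \cite{GP} is printed with the weight $\rho^n$ in place of
$\rho^{-n}$. That ball contains the point $a_2=1$ of the $a_2$-axis, on which
$\calF_0=-\frac12\log(1-a_2)$. The estimates in \cite[Section 11]{GP} are for
$|a_n|\le\rho_1^n$ with $\rho_1<\rho$, which $P$ covers. Second, we ask that the cut
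meet $(-1/\rho,1/\rho)$. This is automatic for even $V$. In the general case
Appendix~\ref{app} shows that without it $F_0$ is unbounded near $\ba=0$, even on
1-cut quartic polynomials.
\end{remark}

\subsection{Earlier work}

The proof in \cite{GP} begins with a closed formula for $\min I_V$, obtained from
Chebyshev expansions and two binomial identities certified by Zeilberger's
algorithm. It continues with a perturbation theorem, a differential equation for
$\calF_0$, and the exact computation of $\calF_0$ for the \emph{extreme potentials}
$a_n=t^{n/2}$.

A second route can be assembled from the literature. Tutte's enumeration of planar
maps \cite{T1} gives the constants $12$ and $8$ for $\calF_0$. The two planar limits
are matched by Ercolani and McLaughlin \cite{EM}, using Riemann--Hilbert analysis,
and by Guionnet and Maurel-Segala \cite{GM}, using loop equations. This route takes
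the enumeration as an input, and the matching is for polynomial potentials with
sufficiently small coefficients.

Most of our ingredients are known, and we reprove what we need. Comparison with the
extreme potentials is the idea of \cite{GP}. The 1-cut resolvent goes back to
\cite{BIPZ}, and the loop equations to Tutte \cite{T2}. Matching the two models by
uniqueness for these equations is the method of \cite{GM}. The closest earlier work
on the formal side is that of Bouttier and Guitter \cite[Sections 1.2 and 3]{BG},
which builds on \cite{BC} and contains our formula \eqref{eq.moments}. For
nonnegative $a_n$, fixed points of \eqref{eq.RS} are used to prove convergence in
\cite{MM,Mi}, and the 1-cut property is proved in \cite{BBG}.

The simplification comes from applying the comparison to $\calR$, $\calS$ and the
\emph{density}, rather than to $\calF_0$. There it reduces to the few lines of
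arithmetic in Lemma~\ref{lem.extreme}, and it shows that the density is positive on
the whole real polydisc. We have not found this step in the literature. Once it is
known, a single verification solves both the formal and the analytic model.

\subsection{The plan of the paper}

Section~\ref{sec.extreme} contains the comparison, Section~\ref{sec.measure}
constructs the equilibrium measure, and Section~\ref{sec.match} identifies its
moments. The theorems follow in Section~\ref{sec.proofs}. Sharpness is checked in
Section~\ref{sec.sharp}, on which nothing else depends. Apart from the definition
\eqref{eq.genus} and classical facts about the arcsine and semicircle laws, the
proof quotes only the two general principles stated in Section~\ref{sub.pot}.

\section{The extreme potentials}\label{sec.extreme}

\subsection{Arcsine averages}

For $R>0$ and real $S$, put
\[
\Delta=[S-2\sqrt R,S+2\sqrt R],\qquad \sigma(x)=(x-S)^2-4R,\qquad
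\la f\ra=\int_\Delta\frac{f(y)\,dy}{\pi\sqrt{-\sigma(y)}}.
\]
With the branch $\sqrt{\sigma(x)}\sim x$ on $\C\setminus\Delta$, we have
\begin{equation}\label{eq.arcsine}
\Big\la\frac1{x-y}\Big\ra=\frac1{\sqrt{\sigma(x)}}.
\end{equation}
The arcsine law and the measure $\sqrt{-\sigma(y)}\,dy/2\pi$ on $\Delta$ are
symmetric about $S$. Their moments of order $2j$ about $S$ are $\binom{2j}jR^j$ and
$\frac1{j+1}\binom{2j}jR^{j+1}$. By the binomial theorem,
\[
p_k=\la y^k\ra,\qquad q_k=\tfrac12\la(y-S)y^k\ra,\qquad
u_k=\frac1{2\pi}\int_\Delta y^k\sqrt{-\sigma(y)}\,dy
\]
are polynomials in $R,S$ with \emph{nonnegative} coefficients, and \eqref{eq.RS}
reads
\begin{equation}\label{eq.RS2}
R=1+\sum_{n\ge1}a_nq_{n-1},\qquad S=\sum_{n\ge1}a_np_{n-1}.
\end{equation}
If $\ba\in P$ and $\Delta\subset[-L,L]$, these equations say that
$R=1+\frac12\la(y-S)W'\ra$ and $S=\la W'\ra$, or equivalently that
\begin{equation}\label{eq.RS3}
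\la (y-S)V_\ba'\ra=2,\qquad \la V_\ba'\ra=0.
\end{equation}

\subsection{The comparison}

Let $(r,s)=(4/3,2\rho)$ in the general case and $(r,s)=(3/2,0)$ in the even case.
Then $s=2\alpha_1$ and $s+2\sqrt r=L$.

\begin{lemma}\label{lem.extreme}
The pair $(r,s)$ solves \eqref{eq.RS2} for $\ba=(\alpha_n)$. Moreover,
\begin{equation}\label{eq.three}
\sum_{j\ge0}\rho^jp_j(r,s)=2,\qquad
\sum_{j\ge0}\alpha_{n+j}p_j(r,s)=2\alpha_n\quad(n\ge1),\qquad
2\sum_{i\ge0}\alpha_{i+2}L^i=1.
\end{equation}
\end{lemma}

\begin{proof}
Take $(R,S)=(r,s)$. By \eqref{eq.arcsine}, the first sum is
\[
\Big\la\frac1{1-\rho y}\Big\ra=\big((1-\rho s)^2-4\rho^2r\big)^{-1/2}=2,
\]
because $\frac{25}{36}-\frac49=1-\frac34=\frac14$. In the even case $p_j=0$ for odd
$j$. So in both cases $\alpha_{n+j}p_j=\alpha_n\rho^jp_j$, which gives the second
identity. It follows that $\la W'\ra=2\alpha_1=s$ and
$\la yW'\ra=\sum_{j\ge1}\rho^jp_j=1$. As $1+\frac12(1-s^2)=r$, the system holds. The
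left side of the third identity is $2\rho^2/(1-\rho L)=\frac16/\frac16$ in the
general case and $2\rho^2/(1-\rho^2L^2)=\frac14/\frac14$ in the even case.
\end{proof}

In the even case we set the odd variables to zero in every series. For a real
series $f=\sum_\lambda f_\lambda a_\lambda$, where $a_\lambda$ runs over the
monomials, put $\|f\|=\sum_\lambda|f_\lambda|\alpha_\lambda$. The series of finite
norm form a Banach algebra $\calB$. Each $f\in\calB$ converges absolutely and
uniformly on $P$, satisfies $|f|\le\|f\|$ there, and is determined by its values at
the real points of $P$.

\begin{proposition}\label{prop.RS}
We have $\|\calR\|\le r$ and $\|\calS\|\le s$. Consequently the series
\[
\gamma_i=\sum_{j\ge0}a_{i+j+2}\,p_j(\calR,\calS)\qquad(i\ge0)
\]
satisfy $\|\gamma_i\|\le2\alpha_{i+2}$.
\end{proposition}

\begin{proof}
Iterate the right side of \eqref{eq.RS2}, starting at $(0,0)$. The $k$th iterate
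agrees with $(\calR,\calS)$ on all monomials with fewer than $k$ factors. Since
$p_j$ and $q_j$ have nonnegative coefficients, Lemma~\ref{lem.extreme} shows that
the iteration preserves the bounds $\|R\|\le r$ and $\|S\|\le s$. These bounds pass
to the coefficientwise limit. The bound on $\gamma_i$ now follows from the second
identity in \eqref{eq.three}.
\end{proof}

\section{The equilibrium measure}\label{sec.measure}

\subsection{Two principles of potential theory}\label{sub.pot}

Write $\Phi_\nu(x)=-2\int\log|x-y|\,\nu(dy)$. A property holds
\emph{quasi-everywhere} (q.e.) if it fails only on a set of logarithmic capacity
zero. Such a set is null for every measure of finite logarithmic energy.

\smallskip\noindent
(P1) \cite[Theorems I.1.3 and I.3.3]{ST}. Let $V$ be admissible on $\Sigma=\R$, or
continuous on a compact interval $\Sigma$. A probability measure $\nu$ on $\Sigma$
is the unique minimizer of $I_V$ among such measures if and only if it has compact
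support and finite logarithmic energy and, for some constant $C$, we have
$V+\Phi_\nu\ge C$ q.e.\ on $\Sigma$ with equality q.e.\ on the support of $\nu$.

\smallskip\noindent
(P2) \cite[Theorem II.3.2]{ST}. Let $\mu,\nu$ be compactly supported probability
measures, with $\mu$ of finite logarithmic energy, and let $c$ be a constant. If
$\Phi_\mu\le\Phi_\nu+c$ holds $\mu$-almost everywhere, then it holds everywhere.

\smallskip
We need (P2) only to locate the cut in Theorem~\ref{thm.2}(b).

\subsection{The density}

Fix a real $\ba\in P$ and take $R=\calR(\ba)$, $S=\calS(\ba)$. Since $\calR$ has
constant term $1$, Proposition~\ref{prop.RS} gives $|R-1|\le r-1\le\frac12$ and
$|S|\le s$. Hence $R>0$, $\Delta\subset[-L,L]$, and \eqref{eq.RS3} holds. For
$|x|<1/\rho$, define
\[
\psi(x)=\Big\la\frac{V_\ba'(x)-V_\ba'(y)}{x-y}\Big\ra=1-\sum_{i\ge0}\gamma_i(\ba)x^i.
\]

\begin{lemma}\label{lem.positive}
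We have $\psi>0$ on $(-L,L)$. If $\ba\in B$, then $\psi>0$ on $(-1/\rho,1/\rho)$.
\end{lemma}

\begin{proof}
For $|x|<L$ we have $|1-\psi(x)|<2\sum_i\alpha_{i+2}L^i=1$. For $\ba\in B$ and
$|x|<1/\rho$,
\[
|1-\psi(x)|\le\rho^2\sum_{j\ge0}\rho^jp_j(r,s)\sum_{i\ge0}|a_{i+j+2}|\rho^{-(i+j+2)}
\le2\rho^2<1.\qedhere
\]
\end{proof}

Therefore
\[
\mu_\ba(dy)=\frac1{2\pi}\psi(y)\sqrt{-\sigma(y)}\,dy\qquad(y\in\Delta)
\]
is a positive measure with support $\Delta$. Its density is bounded, so it has
finite logarithmic energy and $U=V_\ba+\Phi_{\mu_\ba}$ is continuous on
$(-1/\rho,1/\rho)$.

\begin{proposition}\label{prop.measure}
{\rm(a)} The moments $m_k=\int y^k\mu_\ba(dy)$ satisfy the loop equations
\begin{equation}\label{eq.loop}
m_0=1,\qquad m_{k+1}=\sum_{i+j=k-1}m_im_j+\sum_{n\ge1}a_nm_{k+n-1}\quad(k\ge0).
\end{equation}

{\rm(b)} The function $U$ equals a constant $C$ on $\Delta$, and $\mu_\ba$ is the
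unique minimizer of $I_{V_\ba}$ among probability measures on $[-L,L]$. If
$\ba\in B$, then $U>C$ on $(-1/\rho,1/\rho)\setminus\Delta$.
\end{proposition}

\begin{proof}
The function
\[
G(x)=\frac{\sqrt{\sigma(x)}}2\Big\la\frac{V_\ba'(y)}{x-y}\Big\ra
\]
is holomorphic on $\C\setminus\Delta$. Expanding in powers of $1/(x-S)$ and using
\eqref{eq.RS3} gives $G(x)=1/x+O(x^{-2})$ at infinity. By \eqref{eq.arcsine},
\begin{equation}\label{eq.G}
V_\ba'-2G=\psi\sqrt\sigma\qquad(|x|<1/\rho,\ x\notin\Delta).
\end{equation}
So $G$ is bounded near $\Delta$, and $G(y-i0)-G(y+i0)=i\psi(y)\sqrt{-\sigma(y)}$ on
$\Delta$. Cauchy's formula, with the contour shrunk onto $\Delta$, yields
\[
G(x)=\int\frac{\mu_\ba(dy)}{x-y}.
\]
In particular $m_0=1$. By \eqref{eq.G}, the function
$4(G^2-V_\ba'G)=\psi^2\sigma-(V_\ba')^2$ is holomorphic in the whole disc
$|x|<1/\rho$. Hence the coefficient of $x^{-k-1}$ in its Laurent expansion on
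$L<|x|<1/\rho$ vanishes, and this is \eqref{eq.loop}.

For (b), take real parts in \eqref{eq.G} and approach the real axis from above. This
gives $U'(x)=\psi(x)\operatorname{Re}\sqrt{\sigma(x+i0)}$ on $(-1/\rho,1/\rho)$. The
second factor is negative to the left of $\Delta$, zero on $\Delta$, and positive to
its right. By Lemma~\ref{lem.positive}, $U$ equals a constant $C$ on $\Delta$ and is
at least $C$ on $[-L,L]$, with the stated strict inequality when $\ba\in B$. Now
apply (P1).
\end{proof}

\section{Matching formal and analytic moments}\label{sec.match}

Write $\partial_k=\partial/\partial a_k$. Put $\calM_0=1$ and
$\calM_k=k\,\partial_k\calF_0$ for $k\ge1$.

\begin{lemma}\label{lem.loop}
The sequence $(\calM_k)$ is the only solution of \eqref{eq.loop} in formal power
series.
\end{lemma}

\begin{proof}
Let $T_k=N^{-1}\Tr M^k$ and $[h]=\calZ^{-1}\E(h\,e^{N\Tr W(M)})$. Apply Gaussian
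integration by parts, $\E(M_{ij}h)=N^{-1}\E(\partial h/\partial M_{ji})$, to
$h=(M^k)_{ji}e^{N\Tr W(M)}$ and sum over the indices. The result is
\[
[T_{k+1}]=\sum_{i+j=k-1}[T_iT_j]+\sum_{n\ge1}a_n[T_{k+n-1}].
\]
We have $T_0=1$. For $i,j\ge1$, differentiating \eqref{eq.genus} gives,
coefficientwise,
\[
[T_i]=N^{-2}i\,\partial_i\calF=\calM_i+O(N^{-2}),\qquad
[T_iT_j]-[T_i][T_j]=N^{-4}ij\,\partial_i\partial_j\calF=O(N^{-2}).
\]
The terms of order $N^0$ therefore give \eqref{eq.loop}.

For uniqueness, consider a monomial with $d$ factors. Equation \eqref{eq.loop}
expresses its coefficient in $m_{k+1}$ through coefficients of monomials with fewer
than $d$ factors, and coefficients in $m_0,\dots,m_{k-1}$ of monomials with at most
$d$ factors. Induct on $d$ and then on $k$. The same induction applies when the odd
variables are zero.
\end{proof}

\begin{proposition}\label{prop.moments}
We have $\|\calM_k\|\le2rL^k$, and $\calM_k(\ba)=\int y^k\mu_\ba(dy)$ for every real
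$\ba\in P$.
\end{proposition}

\begin{proof}
By the definition of $\mu_\ba$, its $k$th moment is the value at $\ba$ of
\begin{equation}\label{eq.moments}
m_k=u_k(\calR,\calS)-\sum_{i\ge0}\gamma_i\,u_{k+i}(\calR,\calS).
\end{equation}
Here $\|u_k(\calR,\calS)\|\le u_k(r,s)\le rL^k$, since $u_k(r,s)$ is a moment of a
measure of mass $r$ on $[-L,L]$. As $\sum_i\|\gamma_i\|L^i\le1$, the sum
\eqref{eq.moments} converges in $\calB$ and $\|m_k\|\le2rL^k$. Because $\rho L<1$,
both sides of \eqref{eq.loop} then lie in $\calB$. They agree at the real points of
$P$ by Proposition~\ref{prop.measure}, hence as series. Lemma~\ref{lem.loop} gives
$m_k=\calM_k$.
\end{proof}

\section{Analyticity of the planar limit}\label{sec.proofs}

\subsection{Proof of Theorem \ref{thm.1}}

Proposition~\ref{prop.RS} deals with $\calR$ and $\calS$. The series $\calF_0$ has
no constant term, and
\[
\calE=\sum_{n\ge1}a_n\partial_n\calF_0=\sum_{n\ge1}\frac{a_n}n\calM_n
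\]
is obtained from it by multiplying each monomial by its number of factors. Hence
\[
\|\calF_0\|\le\|\calE\|\le2r\sum_{n\ge1}\frac{(\rho L)^n}n<\infty.
\]
On $B$ the three series are uniform limits of polynomials, so they are analytic.
\qed

\subsection{Proof of Theorem \ref{thm.2}}

(a) By Proposition~\ref{prop.measure} the minimizer is $\mu_\ba$, which has the
stated support. For $0\le\tau\le1$, let $I(\tau)$ be the minimum for the potential
$V_{\tau\ba}=x^2/2-\tau W$, and let $f(\tau)=\int W\,d\mu_{\tau\ba}$. By
Proposition~\ref{prop.moments},
\[
f(\tau)=\sum_{n\ge1}\frac{a_n}n\calM_n(\tau\ba)=\frac d{d\tau}\calF_0(\tau\ba),
\]
which is continuous in $\tau$. Using each of $\mu_{\tau\ba}$ and $\mu_{\tau'\ba}$ as
a competitor for the other gives
\[
(\tau'-\tau)f(\tau)\le I(\tau)-I(\tau')\le(\tau'-\tau)f(\tau').
\]
Thus $I'=-f$. Since $\mu_0$ is the semicircle law, $I(0)=\frac34$, and so
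$I(1)=\frac34-\calF_0(\ba)$.

\smallskip
(b) Let $\mu=\mu_\ba$, and let $\nu$ be the equilibrium measure of $V$, with
constant $C'$ in (P1). Almost everywhere with respect to $\mu$,
\[
V+\Phi_\mu-C=0\le V+\Phi_\nu-C'.
\]
By (P2), $\Phi_\mu-C\le\Phi_\nu-C'$ everywhere. Since $V+\Phi_\nu=C'$ holds
$\nu$-almost everywhere, so does $V+\Phi_\mu\le C$. By
Proposition~\ref{prop.measure}(b), the cut of $V$ therefore avoids the two open
intervals that make up $(-1/\rho,1/\rho)\setminus\Delta$. It is connected and meets
$(-1/\rho,1/\rho)$, so it lies in $\Delta$. Hence $\nu$ is the minimizer on
$[-L,L]$, and (a) applies.

\smallskip
(c) Suppose that $\ba\in B$ is real and $V_\ba$ is a convex polynomial of degree at
least $2$. Then $U$ is convex on each component of $\R\setminus\Delta$ and exceeds
$C$ just outside $\Delta$, so $U\ge C$ on $\R$. By (P1), $V_\ba$ is 1-cut with cut
$\Delta$, and it is one of the potentials in (b).

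For even $d$, let $B_d=\{\ba\in B:a_n=0\text{ for }n>d\}$. The sequences just
described contain a nonempty open subset of the real points of $B_d$: take $a_d$
small and negative, and the lower coefficients much smaller. An analytic function on
$B$ that vanishes on them vanishes on each of the convex sets $B_d$. The union of
these sets is dense in $B$, so the function is zero. \qed

\section{The constants are sharp}\label{sec.sharp}

\begin{proposition}
Let $t_1>\rho^2$, and take $a_n=t_1^{n/2}$ for all $n$, or for even $n$ in the even
case. At this point neither $\calF_0$ nor $\calR$ converges absolutely. In the
general case, neither does $\calS$.
\end{proposition}

\begin{proof}
Take $\ba$ of the same form, with $0<t\le\rho^2$ in place of $t_1$. The iteration in
Proposition~\ref{prop.RS} shows that $0\le R\le r$ and $0\le S\le s$. Hence
\[
K=\sum_{j\ge0}t^{j/2}p_j(R,S)=\big((1-\sqrt t\,S)^2-4tR\big)^{-1/2}
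\]
lies in $[1,2]$. As in Lemma~\ref{lem.extreme}, we have $S=a_1K$, $2R=1+K-S^2$ and
$\gamma_i=a_{i+2}K$. Eliminating $R$ and $S$ gives, in the two cases,
\[
(1+3tK^2-K)(1+K-tK^2)=0,\qquad (1+2tK^2-K)(1+K)=0.
\]
The second factors are positive. So $K=2/(1+w)$, where $w=\sqrt{1-t/\rho^2}$.

In the general case $\psi(y)=1-tK/(1-\sqrt t\,y)$. Integrating $1-\sqrt t\,y$
against $\mu_\ba$ gives $1-\sqrt t\,\calM_1=R(1-2tK)$, and we find
\[
S=\sqrt t\,K,\qquad R=\frac{2+K}3,\qquad \calM_1=\sqrt t\,\frac{K(4-K)}3.
\]
In the even case $\psi(y)=1-tK/(1-ty^2)$. Integrating $1-ty^2$ gives
$1-t\calM_2=R(1-tK-tR)$, and we find
\[
R=\frac{1+K}2,\qquad \calM_2=\frac{1+K(4-K)}4.
\]
Both $K=2-2w+\cdots$ and $K(4-K)=4-4w^2+8w^3+\cdots$ have a branch point at
$t=\rho^2$. But if a series converges absolutely at $t_1$, then it and its first
partial derivatives restrict to analytic functions of $t$ on $(0,t_1)$.
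\end{proof}

\appendix
\section{A 1-cut potential with a distant cut}\label{app}

This example justifies the hypothesis on the cut in Theorem~\ref{thm.2}(b). Let
\[
Q(y)=\frac{y^2}2-y^3+\frac{y^4}4,\qquad V(x)=\varepsilon^{-2}Q(\varepsilon x).
\]
The nonzero couplings are $a_3=3\varepsilon$ and $a_4=-\varepsilon^2$, so $\ba\to0$
in $B$ as $\varepsilon\to0$. The polynomial $Q$ has a unique global minimum, at
$y_0=(3+\sqrt5)/2$, and $Q(y_0)<0<Q''(y_0)$. The recentred quartics
$\widetilde V(u)=V(u+y_0/\varepsilon)-\varepsilon^{-2}Q(y_0)$ tend coefficientwise
to $Q''(y_0)u^2/2$. They satisfy $\widetilde V(u)\ge cu^2$ with $c>0$ independent of
$\varepsilon$. Hence $\min I_{\widetilde V}$ stays bounded, and
\[
F_{0,V}=-\varepsilon^{-2}Q(y_0)+O(1)\longrightarrow\infty.
\]

It remains to see that $V$ is 1-cut. Let $\nu$ be the equilibrium measure of
$\widetilde V$, and let $T$ be the maximum of $|u|$ on its support. By (P1),
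\[
cT^2-2\log(2T)\le C=2I_{\widetilde V}(\nu)-\int\widetilde V\,d\nu
\le2\min I_{\widetilde V}.
\]
So the supports lie in a fixed bounded interval, on which $\widetilde V$ is convex
for small $\varepsilon$. The support of an equilibrium measure meets an interval of
convexity of the potential in an interval \cite[Theorem IV.1.10]{ST}. Thus $V$ is
1-cut for small $\varepsilon$.

\end{document}
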